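\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.28in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
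\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}

\title[Torelli with coefficients and semi-positivity]{A Torelli theorem with coefficients and the semi-positivity conjecture of Viehweg and Zuo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viehweg and Zuo conjectured that the logarithmic cotangent bundle of the base of a smooth maximally varying family is semi-positive outside a proper closed subset. We prove this, in every dimension, when the very general fibre carries an integral variation of mixed Hodge structure with generically immersive period map. The proof goes through a generic Torelli theorem for cohomology with coefficients, which shows that the base then carries such a variation as well. For pure variations we also obtain the topological hyperbolicity of the base, as predicted by L\"u, Sun and Zuo.
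\end{abstract}

\maketitle

\section{Introduction}

A smooth variety $U$ with a generically immersive period map, coming from a polarized integral variation of Hodge structure, has three properties away from a proper closed subset.
\begin{enumerate}
\item Pointed maps from curves to $U$ are \emph{rigid}.
\item The logarithmic cotangent bundle of $U$ is \emph{semi-positive}.
\item Subvarieties of $U$ have fundamental groups of \emph{exponential growth}.
\end{enumerate}
Base spaces of maximally varying families of good minimal models are expected to share all three, although the Torelli theorem may fail for their fibres. Javanpeykar, Lu, Sun and Zuo \cite{JLSZ} proved (1) and deduced the finiteness of pointed maps. Properties (2) and (3) are conjectures.

In this paper we prove (2) when the \emph{fibres} have a generically immersive mixed period map, and (3) when this period map is pure. We do not settle either conjecture in general. Our hypothesis forces the fibres to have infinite fundamental group, and the method says nothing about simply connected fibres.

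\subsection{The semi-positivity conjecture}
By a \emph{family} we mean a smooth projective morphism $f\colon V\to U$ of smooth varieties with connected fibres $V_u$ of dimension $n\geq 1$. It has \emph{maximal variation} if $\mathrm{Var}(f)=\dim U$.

Write $U=X\setminus D$, where $X$ is smooth and projective and $D$ has simple normal crossings. Following \cite{JLSZ}, the pair $(X,D)$ is \emph{semi-positive modulo} a closed subset $\Sigma\subset X$ if all quotients of $\gamma^*\Omega^1_X(\log D)$ have non-negative degree whenever $\gamma\colon C\to X$ is a morphism from a smooth projective curve with $\gamma(C)\not\subset\Sigma$. The following is \cite[Conjecture~1.1]{JLSZ}; it goes back to \cite[Problem~1.5]{VZ02}.

\begin{conjecture}[Viehweg--Zuo]\label{conj:vz}
If a family over $U$ has maximal variation and its fibres have semi-ample canonical bundle, then $(X,D)$ is semi-positive modulo a closed subset $\Sigma$ with $D\subset\Sigma\subsetneq X$.
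\end{conjecture}

Zuo \cite{Zuo00} proved this when the fibres satisfy infinitesimal Torelli. In general, the work of Viehweg--Zuo and Campana--P\u{a}un \cite{VZ02,CP19} controls the quotients of $\Omega^1_X(\log D)$ on $X$, but not the quotients which only appear after restriction to a curve.

\begin{definition}
A \emph{$\ZZ$-VMHS} is an admissible, graded-polarizable variation of mixed Hodge structure on a local system of free $\ZZ$-modules of finite rank. It is \emph{big} if its period map is immersive at some point.
\end{definition}

\begin{alphtheorem}\label{thm:vz}
Let $f\colon V\to U=X\setminus D$ be a family with maximal variation whose very general fibre carries a big $\ZZ$-VMHS. Then $(X,D)$ is semi-positive modulo a closed subset $\Sigma$ with $D\subset\Sigma\subsetneq X$.
\end{alphtheorem}

The variations on different fibres are not assumed to be related, and the fibres need not be minimal. A projective manifold carries a big $\ZZ$-VMHS if some finite \'etale cover of it maps, generically finitely onto its image, to an arithmetic locally symmetric variety, to an abelian scheme over such a variety, to the moduli stack of curves, or to a product of these. Thus Theorem~\ref{thm:vz} applies to all smooth projective subvarieties of Shimura varieties and to their smooth ramified covers, to Kodaira fibrations, and to manifolds of maximal Albanese dimension.

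\subsection{A Torelli theorem with coefficients}
The usual Torelli theorem fails in this class. For instance, there are surfaces isogenous to a product with $p_g=q=0$ which have moduli \cite{BCG08}. We show that it holds once coefficients are allowed.

\begin{alphtheorem}\label{thm:torelli}
Let $f\colon V\to U$ be a family with maximal variation whose very general fibre carries a big $\ZZ$-VMHS. Then there is a $\ZZ$-VMHS $\bK$ on $V$ such that $R^nf_*\bK$ is big. If the very general fibre carries a big pure variation, then $\bK$ can be chosen pure.
\end{alphtheorem}

It is essential for Theorem~\ref{thm:vz} that $R^nf_*\bK$ is defined on all of $U$. The cyclic covers used in \cite{VZ02} acquire new singular fibres over a divisor in $U$, and so do not give such a variation.

The Torelli theorems of Green \cite{Gre85} and Pardini \cite{Par96} concern hypersurfaces and abelian covers whose defining data are sufficiently ample. In Theorem~\ref{thm:torelli} the family is given, and the positivity comes from the coefficients. Cohomology with finite coefficient systems appears in the Kodaira--Parshin construction, and in the work of Lawrence--Sawin \cite{LS} on hypersurfaces in abelian varieties.

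\subsection{From the fibres to the base}
The proof has two steps. First, we construct a $\ZZ$-VMHS $\bM$ on the total space $V$ which is big on a general fibre (Theorem~\ref{thm:extension}). This rests on results of Deligne and Simpson on non-abelian Hodge loci. It is close to the non-abelian theorem of the fixed part (see \cite{EK} and the references there), and it borrows from Hain's relative completion \cite{Hai98} and from a strictness argument in \cite{EKPR12}.

Second, we choose coefficients whose top Hodge bundle is a high power $\lambda^k$ of the Griffiths line bundle of $\bM$. Suppose that the resulting period map is constant along a disc in $U$. Then the canonical forms with values in $\lambda^k$ extend from the fibres to closed $n$-forms over the disc. Each of these forms has a one-dimensional kernel, and the coefficients force all the kernels to be the kernel of the period map of $\bM$. Hence the ratios of the forms are first integrals of a single vector field, and the fibres over the disc turn out to be birational (Theorem~\ref{thm:descent}). The use of closed forms here is in the tradition of the Castelnuovo--de Franchis theorem; compare \cite{PZ03,PT20}.

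\subsection{Topological hyperbolicity and the exceptional set}
L\"u, Sun and Zuo \cite{LSZ} call $U$ \emph{topologically hyperbolic} if, for every positive-dimensional subvariety with normalization $Z$, the image of $\pi_1(Z)\to\pi_1(U)$ has exponential growth. This is conjectured for moduli spaces of polarized manifolds with semi-ample canonical bundle; see \cite{LSZ,Zuo22}.

\begin{alphtheorem}\label{thm:top}
Let $f\colon V\to U$ be a family whose very general fibre carries a big pure $\ZZ$-VMHS. Let $Z$ be the normalization of a positive-dimensional subvariety of $U$ over which $f$ has maximal variation. Then the image of $\pi_1(Z)\to\pi_1(U)$ contains a non-abelian free group. In particular, if the fibres are canonically polarized and the moduli map is quasi-finite, then $U$ is topologically hyperbolic.
\end{alphtheorem}

When the period maps of the fibres are finite, the Torelli theorem holds at every point.

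\begin{alphtheorem}\label{thm:pointwise}
Let $f\colon V\to U=X\setminus D$ be a family whose Kodaira--Spencer map is injective at every point. Assume that $V$ carries a pure $\ZZ$-VMHS whose period map is finite on every fibre. Then $U$ carries a pure $\ZZ$-VMHS with everywhere immersive period map, and $(X,D)$ is semi-positive modulo $D$.
\end{alphtheorem}

\begin{con}
Varieties are integral and quasi-projective over $\CC$. Direct images of integral local systems are taken modulo torsion. A \emph{$\CC$-PVHS} is a polarized complex variation of Hodge structure.
\end{con}

\section{Variations of Hodge structure}\label{section:hodge}

Let $\bM$ be a $\ZZ$-VMHS on a smooth variety $Y$, with flat bundle $(\mathcal M,\nabla)$. Its Higgs field
\[
\theta\colon T_Y\to\End(\gr_F\mathcal M)
\]
has the same kernel as the differential of the period map.

\subsection{The Griffiths line bundle}
Let $r_p$ be the rank of $F^p\mathcal M$. With $p$ running over the integers such that $0\neq F^p\mathcal M\neq\mathcal M$, put
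\[
\bG=\bigotimes_p\Lambda^{r_p}\bM,\qquad \lambda=\bigotimes_p\det F^p\mathcal M.
\]
For $k\geq1$, the smallest non-zero step of the Hodge filtration of $\bG^{\otimes k}$ is the line bundle $\lambda^k$. The Pl\"ucker, Segre and Veronese maps are immersions. Therefore, for a tangent vector $w$,
\begin{equation}\label{eq:plucker}
\nabla_w\lambda^k\subset\lambda^k\quad\Longleftrightarrow\quad\theta(w)=0.
\end{equation}
If $\bM$ is pure, the Chern form of the Hodge metric on $\lambda$ is semi-positive with kernel $\ker\theta$ \cite[\S7]{Gri70}. So a pure variation on a projective manifold of dimension $n$ is big if and only if $c_1(\lambda)^n>0$.

\subsection{Two-step variations}\label{subsection:twostep}
We say that $\bM$ is \emph{two-step} if its weights lie in $\{0,1\}$. In this case, fix polarizations of the graded pieces. Write a stalk as $M=M_0\oplus M_1$ with $M_0=M\cap W_0$, and put $H=\Hom(M_1,M_0)$. Let $\mathcal D$ be the classifying space of graded-polarized mixed Hodge structures on $M$ with the given Hodge numbers, and let $\mathcal D^{\gr}$ be that of the graded pieces. A point of $\mathcal D^{\gr}$ gives $H$ a Hodge structure of weight $-1$, and the fibre of $\mathcal D\to\mathcal D^{\gr}$ over it is $H_\CC/F^0$.

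Let $\Gamma(m)$ be the group of automorphisms of $M$ which preserve $M_0$ and the polarizations and are trivial modulo $m$. Then $\Gamma(m)=\Gamma^{\gr}(m)\ltimes mH$, and $\Gamma^{\gr}(m)$ is torsion-free for $m\geq3$. Thus, for $m\geq3$, the group $\Gamma(m)$ acts freely and properly on $\mathcal D$, and
\[
P_m:=\Gamma(m)\backslash\mathcal D\longrightarrow P_m^{\gr}:=\Gamma^{\gr}(m)\backslash\mathcal D^{\gr}
\]
is a submersion whose fibres are the compact complex tori $H_\CC/(F^0+mH)$. The map $P_{3l}\to P_3$ is finite \'etale, and on each of these tori it is identified with multiplication by $l$.

Let $Y_m\to Y$ be the connected Galois cover defined by the kernel of $\pi_1(Y)\to\GL(M/mM)$. We have a period map $\varphi_m\colon Y_m\to P_m$, which is equivariant for the Galois group. The pull-back of $\lambda$ to $Y_m$ comes from a line bundle on $P_m^{\gr}$. If $Y$ is projective, then the image of $Y_m$ in $P_m^{\gr}$ is projective and this line bundle is ample on it; see \cite[\S9]{Gri70} and \cite{BBT23}.

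\subsection{Direct images}
Let $f\colon V\to U$ be a family and $\bK$ a $\ZZ$-VMHS on $V$, with flat bundle $\mathcal K$. Filter the relative de Rham complex by $F^p\DR_{V/U}=\Omega^\bullet_{V/U}\otimes F^{p-\bullet}\mathcal K$. We use the following consequence of Saito's theory \cite{Sai90}.

\begin{theorem}[Saito]\label{thm:saito}
Each $R^if_*\bK$ is a $\ZZ$-VMHS, which is pure if $\bK$ is. The sheaves $R^if_*F^p\DR_{V/U}$ inject into $R^if_*\DR_{V/U}$ and form its Hodge filtration. This filtration and its graded pieces $R^if_*\gr_F^p\DR_{V/U}$ are locally free and commute with base change.
\end{theorem}

\section{From a fibre to the total space}\label{section:extension}

The goal of this section is the following result.

\begin{theorem}\label{thm:extension}
Let $f\colon V\to U$ be a family whose very general fibre carries a big $\ZZ$-VMHS. Then $V$ carries a two-step $\ZZ$-VMHS $\bM$ which is big on some fibre. If the very general fibre carries a big pure variation, then $\bM$ can be chosen pure.
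\end{theorem}

A local system underlying a $\CC$-PVHS on a projective manifold is semisimple. Each of its irreducible constituents underlies a $\CC$-PVHS, which is unique up to shifting the grading and rescaling the polarization \cite[Proposition~1.13]{Del87}. The Higgs bundle of such a constituent is stable \cite{Sim92}, so its endomorphisms are scalars. We also need the following; see \cite{Del87} and \cite[Theorem~12.1]{Sim97}. We call a complex local system \emph{integral} if it comes from a local system of free $\ZZ$-modules.

\begin{theorem}[Deligne, Simpson]\label{thm:DS}
On a projective manifold, only finitely many isomorphism classes of integral local systems of a given rank underlie a $\CC$-PVHS. If $V\to U$ is a family, $B\subset U$ is a polydisc and $\bW$ is a semisimple integral local system on $V_B$, then the set of $b\in B$ such that $\bW|_{V_b}$ underlies a $\CC$-PVHS is a closed analytic subset of $B$.
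\end{theorem}

The next lemma is a local form of the non-abelian theorem of the fixed part. We include a proof.

\begin{lemma}\label{lem:fibrewise}
Let $V\to U$ be a family, $B\subset U$ a polydisc, and $\bL$ an irreducible complex local system on $V_B$. If $\bL$ underlies a $\CC$-PVHS on every fibre, then it underlies a $\CC$-PVHS on $V_B$.
\end{lemma}

\begin{proof}
By irreducibility, we may use one flat hermitian form to polarize $\bL$ on all fibres. The Hodge metric on $\bL|_{V_b}$ is then the unique harmonic metric with a fixed determinant. As $\bL|_{V_b}$ is irreducible, the linearized harmonic metric equation is invertible on trace-free endomorphisms. So this metric depends smoothly on $b$, and hence so does the Higgs operator $D''_b=\bar\partial_b+\theta_b$.

Let $Y_b$ be the trace-free part of the operator which acts by $p$ on the $p$-th Hodge bundle. It satisfies $D''_bY_b=\theta_b$. By stability, $D''_b$ is injective on trace-free endomorphisms, so $Y_b=(D_b''^*D''_b)^{-1}D_b''^*\theta_b$ is smooth in $b$. Its eigenvalues are rational, hence constant. After suitable shifts, the Hodge decompositions therefore fit into a smooth decomposition over $V_B$. It remains to prove that the associated filtration $F$ is holomorphic and Griffiths transversal in the directions of $B$.

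In local coordinates $(z,b)$ and a flat frame, write $F=g\cdot F_0$, where $F_0$ is a constant flag and $g(z,b)$ is smooth and holomorphic in $z$. Let $\mathfrak g$ be the matrix algebra, filtered by $F_0$. Transversality on the fibres says that $a_i:=g^{-1}\partial_{z_i}g$ lies in $F^{-1}\mathfrak g$. Let $\delta$ be $\partial_{\bar b_j}$ or $\partial_{b_j}$, and put $c=g^{-1}\delta g$. Then $c$ is holomorphic in $z$, and
\[
\partial_{z_i}c+[a_i,c]=\delta a_i\in F^{-1}\mathfrak g.
\]
Consequently, if $c\in F^p\mathfrak g$ along a fibre and $p\leq-1$, then $[a_i,c]\in F^p\mathfrak g$. This means that the class of $c$ in $\gr^p_F\mathfrak g$ commutes with $\theta_b$.

For $\delta=\partial_{\bar b_j}$, the class of $gcg^{-1}$ modulo $F^0$ does not depend on $g$ or on the coordinates $z$. If it were non-zero on a fibre, its component of lowest degree would be a non-zero nilpotent endomorphism of a stable Higgs bundle. So it vanishes, and $F$ is holomorphic. For $\delta=\partial_{b_j}$, the class of $gcg^{-1}$ modulo $F^{-1}$ is independent of the choices, and it vanishes for the same reason. This is Griffiths transversality.
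\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We proceed in four steps.

\smallbreak\noindent\emph{Step 1: choice of a fibre.}
Over the universal cover $\widetilde U$, the isomorphism classes of local systems on all the fibres are identified. Only countably many of them are integral. By Theorem~\ref{thm:DS}, each semisimple integral class underlies a $\CC$-PVHS either over all of $\widetilde U$ or only over a proper closed analytic subset. Choose a point outside all these proper subsets whose fibre $Y$ carries a big $\ZZ$-VMHS $\bN$. In the pure case, we take $\bN$ pure.

The integral local system $\gr^W\bN\oplus\End(\gr^W\bN)$ then underlies a $\CC$-PVHS over all of $\widetilde U$, and so do its translates under $\pi_1(U)$. By Theorem~\ref{thm:DS}, there are only finitely many translates up to isomorphism. Let $\bW$ be their direct sum. It determines a well-defined isomorphism class $\bW_u$ on every fibre $V_u$.

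\smallbreak\noindent\emph{Step 2: a pure variation on $V\times_UV$.}
For $x,y\in V_u$, consider the free abelian group on the homotopy classes of paths from $x$ to $y$ in $V_u$. Let $\bA_{x,y}$ be its quotient by the kernel of parallel transport in $\bW_u$. This quotient depends only on the isomorphism class of $\bW_u$. Since $\bW$ is integral, we obtain a local system $\bA$ of free $\ZZ$-modules of finite rank on $V\times_UV$.

Over a polydisc $B\subset U$, let $\bL_i$ be the distinct irreducible constituents of $\bW_u$, extended to $V_B$. By the density theorem for semisimple modules,
\begin{equation}\label{eq:A}
\bA_\CC=\bigoplus_ip_1^*\bL_i^\vee\otimes p_2^*\bL_i\quad\text{over }B.
\end{equation}
By Lemma~\ref{lem:fibrewise}, the right-hand side is a complex variation of Hodge structure $\bigoplus_pA^p$. A shift of the grading of $\bL_i$ does not affect it, so these structures glue. Uniqueness up to shift also gives $\overline{A^p}=A^{-p}$.

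Let $\dagger$ denote reversal of paths, and put $Q(a,b)=\tr(b^\dagger a\mid\bW_{u,x})$. The operator $\bar b^\dagger$ is the adjoint of $b$ for the flat hermitian forms on the $\bL_i$. Hence $Q$ is a well-defined flat integral form on $\bA$, the $A^p$ are orthogonal for $Q(a,\bar b)$, and $(-1)^pQ(a,\bar a)>0$ for $0\neq a\in A^p$. Thus $\bA$ is a polarized integral variation of weight $0$.

\smallbreak\noindent\emph{Step 3: definition of $\bM$.}
Let $j$ be the inclusion of the complement of the diagonal $\Delta\cong V$ in $V\times_UV$. Put
\[
\bM_0=\bA|_\Delta,\qquad \bM_1=R^1p_{1*}\,j_!j^*\bA.
\]
The sheaf $\bM_1$ is a local system with stalks $H^1(V_u,\{x\};\bA_{x,\cdot})$. It underlies a mixed Hodge module, and so it is a $\ZZ$-VMHS \cite{Sai90}. The exact sequence $\bM_0\to\bM_1\to R^1p_{1*}\bA$ over $\QQ$ shows that it is two-step.

Let $h$ be a relatively ample divisor class, of degree $d$ on the fibres. The cycle $d\Delta-p_2^*h^n$ has degree zero on the fibres of $p_1$. Its normal function is a $\ZZ$-VMHS on $V$, which is an extension of $\ZZ$ by the local system with stalks $H_1(V_u,\ZZ)/\text{torsion}$. On a fibre, its monodromy is $d$ times the Hurewicz map. Let $\bM_2$ be its dual, which is two-step.

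We put $\bM=\bM_0$ if $\bN$ is pure, and $\bM=\bM_0\oplus\bM_1\oplus\bM_2$ otherwise.

\smallbreak\noindent\emph{Step 4: $\bM|_Y$ is big.}
Suppose not. Then every point of $Y_3$ lies on a complete curve contracted by $\varphi_3$. So there is a non-constant map from a smooth projective curve $C$ to $Y$ such that $\bM|_C$ has trivial monodromy and $C$ meets the open set where the period map of $\bN$ is immersive. We will show that $\bN$ is constant on a finite cover of $C$, which is a contradiction.

Since $\bM_0|_C$ is trivial, \eqref{eq:A} shows that $\pi_1(C)$ acts on each $\bL_i$ by scalars. These preserve a non-degenerate hermitian form, so they have modulus one. The monodromy of $\bW|_C$ is thus bounded and integral, hence finite. After replacing $C$ by a finite cover, it is trivial. By the theorem of the fixed part, $\gr^W\bN|_C$ is constant. This finishes the proof if $\bN$ is pure.

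In general, we claim that
\begin{equation}\label{eq:restriction}
H^1(Y,\bL_i)\longrightarrow H^1(C,\bL_i)\quad\text{is zero for every }i.
\end{equation}
If $\bL_i$ is trivial on $Y$, this follows from the triviality of $\bM_2|_C$. Suppose that $\bL_i$ is non-trivial. By \eqref{eq:A}, the local system $\bM_{1,\CC}|_Y$ has the summand $\bL_i^\vee\otimes\bU_i$, where $\bU_{i,x}=H^1(Y,\{x\};\bL_i)$. So $\bU_i|_C$ is trivial. Now $\bU_{i,x}$ is the space of cocycles $c\colon\pi_1(Y,x)\to\bL_{i,x}$, and a loop $\gamma$ acts on it by
\[
(\gamma c)(g)=\gamma\,c(\gamma^{-1}g\gamma)=c(g)+(g-1)c(\gamma).
\]
Hence, for $\gamma\in\pi_1(C)$, the vector $c(\gamma)$ is invariant under $\pi_1(Y)$, and so it is zero. This proves \eqref{eq:restriction}.

The local system $\Hom(\gr^W_w\bN,\gr^W_{w-1}\bN)_\CC$ is a direct sum of copies of the $\bL_i$. By \eqref{eq:restriction}, each $W_w\bN/W_{w-2}\bN$ therefore has trivial monodromy on $C$. In other words, if $N$ is a stalk of $\bN_\QQ$, the monodromy $\rho$ maps the augmentation ideal $J\subset\QQ[\pi_1(C)]$ into $W_{-2}\End(N)$.

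By Hain--Zucker \cite[Theorem~1.6]{HZ87}, the unipotent variation $\bN|_C$ is determined by the mixed Hodge structure $N$ and by $\rho$, and the map $\rho\colon\QQ[\pi_1(C)]/J^r\to\End(N)$ is a morphism of mixed Hodge structures for large $r$. As $C$ is compact, $W_{-2}$ of the source is $J^2/J^r$. Strictness gives $\rho(J)=\rho(J)^2$, and so $\rho(J)=0$ by nilpotence. Thus $\bN|_C$ is constant, as required.
\end{proof}

\section{Separating points by twisted canonical forms}\label{section:separation}

The period map of a fibre may have any degree, so its image need not determine the fibre birationally. We separate its sheets with canonical forms. Along the tori of Section~\ref{subsection:twostep} the bundle $\lambda$ is trivial, and there we rely on the following theorem; see \cite{CJ18} and \cite[Theorem~A]{LPS20}.

\begin{theorem}[Chen--Jiang, Lombardi--Popa--Schnell]\label{thm:CJ}
Let $a\colon G\to A$ be a morphism from a projective manifold to an abelian variety. Then the pull-back of $a_*\omega_G$ by some isogeny is globally generated.
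\end{theorem}

\begin{lemma}\label{lem:separation}
Let $\bM$ be a big two-step $\ZZ$-VMHS on a projective manifold $Y$. Then there are integers $m\geq3$ and $k\geq1$, and a point $y\in\varphi_m(Y_m)$, with the following properties.
\begin{enumerate}
\item The map $\varphi_m$ is immersive at every point of $\varphi_m^{-1}(y)$.
\item The evaluation map
\[
H^0(Y_m,\omega_{Y_m}\otimes\lambda^k)\longrightarrow\bigoplus_{x\in\varphi_m^{-1}(y)}(\omega_{Y_m}\otimes\lambda^k)|_x
\]
is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the image of $Y_3$ in $P_3^{\gr}$, and let $Z^\circ\subset Z$ be a smooth dense open subset over which $g\colon Y_3\to Z$ is smooth. Let $R\subsetneq Y_3$ be the locus where $\varphi_3$ is not immersive. Since $\dim\varphi_3(R)<\dim\varphi_3(Y_3)$, we can choose $y_0\in\varphi_3(Y_3)\setminus\varphi_3(R)$ lying over a point $z\in Z^\circ$.

Let $G=g^{-1}(z)$, which is smooth but possibly disconnected. The map $\varphi_3$ restricts to $a\colon G\to T$, where the torus $T$ is the fibre of $P_3$ over $z$. Each component of $G$ is projective, so it maps into a translate of an abelian subvariety of $T$. Multiplication by a sufficiently divisible integer factors through any given isogeny. Hence, by Theorem~\ref{thm:CJ}, the sheaf $[l]^*a_*\omega_G$ is globally generated on $T$ for some $l\geq1$.

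Put $m=3l$ and $\widehat Y=Y_3\times_{P_3}P_m$, so that $Y_m$ is a connected component of $\widehat Y$. Choose $y\in\varphi_m(Y_m)$ over $y_0$. Then (1) holds. Let $\widehat Z\subset P_m^{\gr}$ be the preimage of $Z$, let $\hat z\in\widehat Z$ be the image of $y$, and let $\hat g\colon\widehat Y\to\widehat Z$ be the induced map. It is smooth over a neighbourhood of $\hat z$, with fibre $\widehat G=G\times_{T,[l]}T$. So the fibre of $\hat g_*\omega_{\widehat Y}$ at $\hat z$ is $H^0(\widehat G,\omega_{\widehat G})$. Since $\lambda$ comes from an ample line bundle on $\widehat Z$, the restriction map
\[
H^0(\widehat Y,\omega_{\widehat Y}\otimes\lambda^k)\longrightarrow H^0(\widehat G,\omega_{\widehat G})
\]
is surjective for large $k$.

Finally, the map $\hat a\colon\widehat G\to T$ is finite and unramified over a neighbourhood of $y$, and $\hat a_*\omega_{\widehat G}=[l]^*a_*\omega_G$ is globally generated. Thus $H^0(\widehat G,\omega_{\widehat G})$ surjects onto $\bigoplus_{x\in\hat a^{-1}(y)}\omega_{\widehat G}|_x$. Restricting to the component $Y_m$ gives (2).
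\end{proof}

\section{Torelli theorems}\label{section:torelli}

Maximal variation enters only through the following standard fact.

\begin{lemma}\label{lem:var}
If $f\colon V\to U$ has maximal variation and $u\in U$ is very general, then $V_{u'}$ is birational to $V_u$ for only countably many $u'\in U$.
\end{lemma}

\begin{proof}
Graphs of birational maps between fibres of $f$ are parametrized by countably many varieties $R\to U\times U$. Suppose that the image of one of them dominates the first factor with positive-dimensional fibres. Then some subvariety of $R$ is dominant and generically finite over the first factor, and maps into a hypersurface of the second factor. So the geometric generic fibre of $f$ is birationally defined over an algebraically closed subfield of transcendence degree less than $\dim U$. This contradicts maximal variation.
\end{proof}

Let $\bM$ be a two-step $\ZZ$-VMHS on $V$. Let $\bT_m$ be the local system with stalk $\ZZ[\GL(M/mM)]$, on which $\pi_1(V)$ acts by left multiplication. We regard it as a variation of type $(0,0)$, and put
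\[
\bH_{k,m}=R^nf_*(\bG^{\otimes k}\otimes\bT_m).
\]
This is a $\ZZ$-VMHS on $U$. It is pure if $\bM$ is pure, and its formation commutes with base change.

\begin{theorem}\label{thm:descent}
Let $f\colon V\to U$ be a family with maximal variation, and let $\bM$ be a two-step $\ZZ$-VMHS on $V$ which is big on some fibre. Then $\bH_{k,m}$ is big for suitable $k$ and $m$.
\end{theorem}

\begin{proof}
Suppose that $\bM$ is big on $Y=V_{u_0}$, and choose $m$, $k$ and $y$ as in Lemma~\ref{lem:separation}. Let $B$ be a polydisc around $u_0$. The cover $Y_m\to Y$ extends to a Galois cover $V'\to V_B$, with group $\Lambda$, and we have a period map $\varphi\colon V'\to P_m$. The fibres of $f'\colon V'\to B$ are connected. The variation $R^nf'_*\bG^{\otimes k}$ is a direct summand of $\bH_{k,m}|_B$. Write $\lambda^k=F^e\bG^{\otimes k}$, where $F^{e+1}\bG^{\otimes k}=0$. By Theorem~\ref{thm:saito}, the step $F^{n+e}$ of this summand is
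\[
\mathcal E=f'_*(\omega_{V'/B}\otimes\lambda^k),
\]
and $\mathcal E$ is locally free and commutes with base change.

\smallbreak\noindent\emph{Step 1: a birational model of the fibres.}
For $b\in B$, let $\Phi_b$ be the rational map defined by the linear system $|\omega_{V'_b}\otimes\lambda^k|$, and put
\[
\Psi_b=(\varphi,\Phi_b)\colon V'_b\dashrightarrow P_m\times\PP^N.
\]
We claim that $\Psi_b$ is bimeromorphic onto its image for all $b$ near $u_0$.

Let $x_1,\dots,x_r$ be the points of $Y_m$ over $y$, and choose a local frame of $\mathcal E$. By Lemma~\ref{lem:separation}, the $x_j$ have neighbourhoods $O_j\subset V'$ on which the maps $\Phi_b$ are holomorphic with pairwise disjoint images, and such that $\varphi$ embeds each $O_j\cap V'_b$. By properness, there is a neighbourhood $O$ of $y$ with $\varphi^{-1}(O)\cap V'_b\subset\bigcup_jO_j$ for all $b$ near $u_0$. So $\Psi_b$ is injective on the preimage of $O\times\PP^N$, which is non-empty. This proves the claim. We shrink $B$ so that the claim holds, and $\bM$ is big on $V_b$, for all $b\in B$.

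\smallbreak\noindent\emph{Step 2: closed forms.}
Assume that $\bH_{k,m}$ is not big. The kernel of its Higgs field is then a non-zero subbundle of $T_U$ on a dense Zariski open subset. Integrating a local section of it, we find an embedded disc $S\subset B$, centred at a very general point of $U$, along which the Higgs field vanishes. Let $s$ be a coordinate on $S$. We now restrict $V'$ to $S$, so that $\dim V'=n+1$.

The bundle $\mathcal E|_S$ is preserved by the Gauss--Manin connection. Let $\sigma_0,\dots,\sigma_N$ be a flat frame of it, and use this frame to define the maps $\Phi_s$. For $p=n+e$, consider the exact sequence of de Rham complexes of $\bG^{\otimes k}$
\begin{equation}\label{eq:KO}
0\to ds\wedge F^{p-1}\DR_{V'/S}[-1]\to F^p\DR_{V'}\to F^p\DR_{V'/S}\to0.
\end{equation}
The complex on the right is $\omega_{V'/S}\otimes\lambda^k$ in degree $n$. The one in the middle is
\[
\Omega^n_{V'}\otimes\lambda^k\xrightarrow{\ \nabla\ }\Omega^{n+1}_{V'}\otimes F^{e-1}\bG^{\otimes k}
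\]
in degrees $n$ and $n+1$. The connecting map $\mathcal E\to ds\otimes R^nf'_*F^{p-1}\DR_{V'/S}$ is the Gauss--Manin connection \cite{KO68}, and its target injects into de Rham cohomology by Theorem~\ref{thm:saito}. Hence it kills each $\sigma_i$. After shrinking $S$, we obtain lifts
\[
\tau_i\in H^0(V',\Omega^n_{V'}\otimes\lambda^k)\quad\text{of }\sigma_i\text{ with}\quad\nabla\tau_i=0.
\]

\smallbreak\noindent\emph{Step 3: the forms have a common kernel.}
Where $\sigma_i\neq0$, there is a unique holomorphic vector field $v_i$ such that $\tau_i=\iota_{v_i}(ds\wedge\sigma_i)$. For every $1$-form $\alpha$ we have
\begin{equation}\label{eq:wedge}
\alpha\wedge\tau_i=\alpha(v_i)\,ds\wedge\sigma_i.
\end{equation}
In particular $ds(v_i)=1$. Reducing the equation $\nabla\tau_i=0$ modulo $\lambda^k$ and using \eqref{eq:wedge}, we get $\nabla_{v_i}\lambda^k\subset\lambda^k$. By \eqref{eq:plucker}, the Higgs field of $\bM$ kills $v_i$, that is, $d\varphi(v_i)=0$.

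The difference $v_i-v_0$ is tangent to the fibres, on which $\varphi$ is generically immersive. So all the $v_i$ agree with a single meromorphic vector field $v$. It follows that $\tau_i=g_i\tau_0$, where $g_i=\sigma_i/\sigma_0$. Therefore
\[
0=\nabla\tau_i=dg_i\wedge\tau_0=v(g_i)\,ds\wedge\sigma_0.
\]
We conclude that $\Psi=(\varphi,[1:g_1:\dots:g_N])$ is constant along the flow of $v$.

\smallbreak\noindent\emph{Step 4: conclusion.}
Near a general point of $V'_0$, the field $v$ is holomorphic. For small $s$, its flow identifies an open subset of $V'_0$ with an open subset of $V'_s$, compatibly with $\Psi$. The images of $\Psi_0$ and $\Psi_s$ are irreducible compact analytic sets of dimension $n$, and their intersection has dimension $n$. So they coincide. By Step 1,
\[
\Psi_s^{-1}\circ\Psi_0\colon V'_0\dashrightarrow V'_s
\]
is bimeromorphic, hence birational.

The group $\Lambda$ acts on $P_m$. It also acts on the flat frame $(\sigma_i)$, by matrices which do not depend on $s$. Thus all the $\Psi_s$ are equivariant for one action of $\Lambda$ on $P_m\times\PP^N$, and $\Psi_s^{-1}\circ\Psi_0$ descends to a birational map $V_0\dashrightarrow V_s$. This holds for all small $s$, which contradicts Lemma~\ref{lem:var}.
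\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Take $\bM$ as in Theorem~\ref{thm:extension}, take $k$ and $m$ as in Theorem~\ref{thm:descent}, and put $\bK=\bG^{\otimes k}\otimes\bT_m$.
\end{proof}

If $\lambda$ is relatively ample, the first-order part of the argument is already enough.

\begin{theorem}\label{thm:infinitesimal}
Let $f\colon V\to U$ be a family, and let $\bM$ be a pure $\ZZ$-VMHS on $V$ whose period map is finite on every fibre. For large $k$ and every $u\in U$, the kernel of the Higgs field of $R^nf_*\bG^{\otimes k}$ at $u$ is contained in the kernel of the Kodaira--Spencer map at $u$.
\end{theorem}

\begin{proof}
The line bundle $\lambda$ is ample on every fibre. Choose $k\geq1$ such that $\omega_{V/U}\otimes\lambda^k$ is globally generated on every fibre. Let $S\subset U$ be a disc through $u$ whose tangent vector $\partial_s$ at $u$ is killed by the Higgs field, and put $Y=V_u$.

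Form the sequence \eqref{eq:KO} for $V_S\to S$, with $\gr_F$ in place of $F$. It is an exact sequence of linear complexes of vector bundles, so we may restrict it to $Y$. By Theorem~\ref{thm:saito}, its connecting map is then the Higgs field at $u$, which is zero. So each non-zero $\sigma\in H^0(Y,\omega_Y\otimes\lambda^k)$ lifts to a section of $(\Omega^n_{V_S}\otimes\lambda^k)|_Y$ which is killed by the Higgs field of $\bG^{\otimes k}$.

As in Step 3 above, this lift defines a section $v_\sigma$ of $T_{V_S}|_Y$ over $\{\sigma\neq0\}$ with $ds(v_\sigma)=1$ and $\theta(v_\sigma)=0$. Since $\theta$ is generically injective on $T_Y$, the $v_\sigma$ agree on overlaps. They glue to a global holomorphic lift of $\partial_s$, so the Kodaira--Spencer class of $\partial_s$ vanishes.
\end{proof}

\section{Applications: Semi-positivity and topological hyperbolicity}\label{section:apps}

The next lemma is due to Zuo \cite{Zuo00} in the pure case; see \cite{Bru17} for mixed variations. We recall the argument.

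\begin{lemma}\label{lem:zuo}
Let $\bH$ be a big $\ZZ$-VMHS on $U=X\setminus D$. Let $\Sigma$ be the union of $D$ and the set of points of $U$ at which the Higgs field of $\bH$ is not injective. Then $\Sigma$ is a proper closed subset, and $(X,D)$ is semi-positive modulo $\Sigma$.
\end{lemma}

\begin{proof}
The Higgs field is algebraic, so $\Sigma$ is a proper closed subset. The local monodromies of $\bH$ are quasi-unipotent, and they become unipotent on the finite \'etale cover $U'\to U$ which trivializes $\bH$ modulo $3$. Let $(X',D')$ be a toroidal resolution of the normalization of $X$ in $U'$. Then $\Omega^1_{X'}(\log D')$ is the pull-back of $\Omega^1_X(\log D)$, and every curve in $X$ lifts to $X'$ after a finite cover. So we may assume that the local monodromies are unipotent.

The Hodge filtration extends to Deligne's canonical extension, with locally free $\gr_F\gr^W$ \cite{Kas86}. Let $(E,\theta)$ be the associated logarithmic Higgs bundle on $X$. Let $\gamma\colon C\to X$ be a morphism from a smooth projective curve with $\gamma(C)\not\subset\Sigma$. The logarithmic Higgs bundle $\gamma^*\End(E)$ is an iterated extension of Higgs bundles of polarized variations with unipotent local monodromy. These are semistable of degree zero \cite{Sim90}, and hence so is $\gamma^*\End(E)$. The map of sheaves
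\[
\gamma^*T_X(-\log D)\longrightarrow\gamma^*\End(E)
\]
is injective. Since $\theta\wedge\theta=0$, its image is killed by the Higgs field. Every subsheaf of $\gamma^*T_X(-\log D)$ therefore has non-positive degree, and the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vz}]
Apply Lemma~\ref{lem:zuo} to the variation given by Theorem~\ref{thm:torelli}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Theorem~\ref{thm:extension}, there is a pure variation $\bM$ of weight $0$ on $V$ which is big on some fibre. The number $c_1(\lambda)^n\cdot V_u$ does not depend on $u$, so $\bM$ is big on every fibre.

Let $Z'\to Z$ be a resolution of singularities. By Theorem~\ref{thm:descent}, applied to $V\times_UZ'\to Z'$, the pull-back to $Z'$ of some $\bH_{k,m}$ is a big pure variation. Its monodromy group $\Gamma$ is infinite by the theorem of the fixed part. The identity component of the Zariski closure of $\Gamma$ is semisimple \cite[\S4.2]{Del71}, so $\Gamma$ is not virtually solvable. By the Tits alternative \cite{Tit72}, it contains a non-abelian free group.

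Since $\bH_{k,m}$ is a local system on $U$, the group $\Gamma$ is a quotient of the image of $\pi_1(Z')$ in $\pi_1(U)$. That image therefore contains a non-abelian free group, and it is contained in the image of $\pi_1(Z)$. For the last assertion, note that a canonically polarized family with quasi-finite moduli map has maximal variation over every subvariety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By Theorem~\ref{thm:infinitesimal}, the Higgs field of $R^nf_*\bG^{\otimes k}$ is injective at every point of $U$ for large $k$. Lemma~\ref{lem:zuo} then applies with $\Sigma=D$.
\end{proof}

\begin{thebibliography}{EKPR12}

\bibitem[BBT23]{BBT23}
B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman. o-minimal GAGA and a conjecture of Griffiths. \emph{Invent. Math.}, 232:163--228, 2023.

\bibitem[BCG08]{BCG08}
I.~Bauer, F.~Catanese, and F.~Grunewald. The classification of surfaces with $p_g=q=0$ isogenous to a product of curves. \emph{Pure Appl. Math. Q.}, 4:547--586, 2008.

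\bibitem[Bru17]{Bru17}
Y.~Brunebarbe. Semi-positivity from Higgs bundles. arXiv:1707.08495.

\bibitem[CJ18]{CJ18}
J.~A. Chen and Z.~Jiang. Positivity in varieties of maximal Albanese dimension. \emph{J. Reine Angew. Math.}, 736:225--253, 2018.

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u{a}un. Foliations with positive slopes and birational stability of orbifold cotangent bundles. \emph{Publ. Math. IH\'ES}, 129:1--49, 2019.

\bibitem[Del71]{Del71}
P.~Deligne. Th\'eorie de Hodge, II. \emph{Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem[Del87]{Del87}
P.~Deligne. Un th\'eor\`eme de finitude pour la monodromie. In \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, pages 1--19. Birkh\"auser, 1987.

\bibitem[EK]{EK}
H.~Esnault and M.~Kerz. A non-abelian version of Deligne's Fixed Part Theorem. arXiv:2408.13910.

\bibitem[EKPR12]{EKPR12}
P.~Eyssidieux, L.~Katzarkov, T.~Pantev, and M.~Ramachandran. Linear Shafarevich conjecture. \emph{Ann. of Math. (2)}, 176:1545--1581, 2012.

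\bibitem[Gre85]{Gre85}
M.~Green. The period map for hypersurface sections of high degree of an arbitrary variety. \emph{Compositio Math.}, 55:135--156, 1985.

\bibitem[Gri70]{Gri70}
P.~Griffiths. Periods of integrals on algebraic manifolds, III. \emph{Publ. Math. IH\'ES}, 38:125--180, 1970.

\bibitem[Hai98]{Hai98}
R.~Hain. The Hodge de Rham theory of relative Malcev completion. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 31:47--92, 1998.

\bibitem[HZ87]{HZ87}
R.~Hain and S.~Zucker. Unipotent variations of mixed Hodge structure. \emph{Invent. Math.}, 88:83--124, 1987.

\bibitem[JLSZ]{JLSZ}
A.~Javanpeykar, S.~Lu, R.~Sun, and K.~Zuo. Finiteness of pointed maps to moduli spaces of polarized varieties. arXiv:2310.06784.

\bibitem[Kas86]{Kas86}
M.~Kashiwara. A study of variation of mixed Hodge structure. \emph{Publ. Res. Inst. Math. Sci.}, 22:991--1024, 1986.

\bibitem[KO68]{KO68}
N.~Katz and T.~Oda. On the differentiation of de Rham cohomology classes with respect to parameters. \emph{J. Math. Kyoto Univ.}, 8:199--213, 1968.

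\bibitem[LPS20]{LPS20}
L.~Lombardi, M.~Popa, and C.~Schnell. Pushforwards of pluricanonical bundles under morphisms to abelian varieties. \emph{J. Eur. Math. Soc.}, 22:2511--2536, 2020.

\bibitem[LS]{LS}
B.~Lawrence and W.~Sawin. The Shafarevich conjecture for hypersurfaces in abelian varieties. arXiv:2004.09046.

\bibitem[LSZ]{LSZ}
X.~L\"u, R.~Sun, and K.~Zuo. Topological hyperbolicity of moduli spaces of elliptic surfaces. arXiv:2103.12490.

\bibitem[Par96]{Par96}
R.~Pardini. On the period map for abelian covers of algebraic varieties. arXiv:alg-geom/9606002.

\bibitem[PT20]{PT20}
G.~P. Pirola and S.~Torelli. Massey products and Fujita decompositions on fibrations of curves. \emph{Collect. Math.}, 71:39--61, 2020.

\bibitem[PZ03]{PZ03}
G.~P. Pirola and F.~Zucconi. Variations of the Albanese morphisms. \emph{J. Algebraic Geom.}, 12:535--572, 2003.

\bibitem[Sai90]{Sai90}
M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

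\bibitem[Sim90]{Sim90}
C.~Simpson. Harmonic bundles on noncompact curves. \emph{J. Amer. Math. Soc.}, 3:713--770, 1990.

\bibitem[Sim92]{Sim92}
C.~Simpson. Higgs bundles and local systems. \emph{Publ. Math. IH\'ES}, 75:5--95, 1992.

\bibitem[Sim97]{Sim97}
C.~Simpson. The Hodge filtration on nonabelian cohomology. In \emph{Algebraic geometry (Santa Cruz, 1995)}, Proc. Sympos. Pure Math. 62, Part 2, pages 217--281. Amer. Math. Soc., 1997.

\bibitem[Tit72]{Tit72}
J.~Tits. Free subgroups in linear groups. \emph{J. Algebra}, 20:250--270, 1972.

\bibitem[VZ02]{VZ02}
E.~Viehweg and K.~Zuo. Base spaces of non-isotrivial families of smooth minimal models. In \emph{Complex geometry (G\"ottingen, 2000)}, pages 279--328. Springer, 2002.

\bibitem[Zuo00]{Zuo00}
K.~Zuo. On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications. \emph{Asian J. Math.}, 4:279--301, 2000.

\bibitem[Zuo22]{Zuo22}
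K.~Zuo. Hodge theory and Higgs bundle on moduli spaces of smooth varieties with semi-ample canonical line bundles, negativity and hyperbolicity. arXiv:2201.08015.

\end{thebibliography}

\end{document}
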